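# Lie algebroids of local Lie algebras of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabowski and Marmo associated a Lie algebroid with every local Lie algebra on a line bundle. We remove the rank-one hypothesis, with no assumption on the order or the symbol of the bracket. Near a generic point, a local Lie algebra of rank $r$ maps into a direct sum of at most $r$ Lie algebras of sections of canonical complex Lie algebroids. The kernel is central and is annihilated by a nonzero scalar differential operator. We also extend Kirillov's order theorem to every rank. As an application, every finite torsion-free Lie conformal algebra has a finite faithful representation.

## 1. Introduction

A *local Lie algebra* is a real vector bundle $E\to M$, with $n=\dim M\ge1$, together with a Lie bracket on sections that is locally a bidifferential operator. A *representation* is a Lie algebra action on the sections of a vector bundle, also given by a bidifferential operator. All bundles have finite rank.

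### Known results

* Kirillov [Ki] proved that in rank one the bracket has order at most one in each argument.
* The main result of Grabowski and Marmo [GM] is that, in rank one, $J^1E$ is a Lie algebroid for which $j^1$ preserves brackets. The case of a trivial bundle is due to Kerbrat and Souici-Benhammadi [KS]. Crainic and Salazar [CS] characterized these algebroids and studied their integration.
* In higher rank, Grabowski [Gr] proved that $E$ is itself a Lie algebroid if every $\operatorname{ad}_s$ is assumed to be of first order with scalar symbol.
* Over differential fields, rank two was studied by Cassidy [Ca]. Simple algebras with one derivation were studied by Nichols and Weisfeiler [NW].
* For constant coefficients (Lie conformal algebras and pseudoalgebras), D'Andrea–Kac [DK] and Bakalov–D'Andrea–Kac [BDK] classified the semisimple algebras and those with a faithful irreducible finite module.
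* Kolesnikov [Ko] proved Ado's theorem for finite torsion-free Lie conformal algebras whose solvable radical splits. The radical need not split, and the general case is stated as open in [KKP].

### New results

**Theorem A.** *Let a local Lie algebra act on a bundle of rank $r\geq 1$ by operators $R_s$ of order at most $k$, where $k\ge1$. Then, on all of $M$ and for all sections $s_1,\dots,s_N$,*
$$\operatorname{ord}(R_{s_1}\cdots R_{s_N})\le N+(r-1)(k-1).$$

Kirillov's theorem is the case $R=\operatorname{ad}$, $r=N=1$. In higher rank the order of a single operator cannot be bounded, as the bracket $[(f,g),(f_1,g_1)]=(0,f^{(k)}f_1-ff_1^{(k)})$ shows.

A *complex Lie algebroid* is a complex bundle satisfying the Lie algebroid axioms, with anchor in $T_{\mathbb C}M$. A *realization* of $E$ over an open set $U$ is a bracket-preserving differential operator $D:\Gamma(E_{\mathbb C}|_U)\to\Gamma(A)$, where $A$ is a complex Lie algebroid over $U$. The *anchor of $D$* is the composite of $D$ with the anchor of $A$.

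**Theorem B.** *Let $E$ be a local Lie algebra of any rank $r\ge1$. Every point of a dense open subset of $M$ has a neighbourhood $U$ with an integer $l$ and realizations*
$$D_a:\Gamma(E_{\mathbb C}|_U)\to\Gamma(A_a),\qquad a=1,\dots,m,\quad m\le r,$$
*which have distinct anchors $\rho_a$ and the following properties.*

1. *Each $A_a$ is a nonzero quotient bundle of $J^lE_{\mathbb C}$, and $D_a$ is induced by $j^l$.*
2. *There are differential operators $P_a$ with $\sum_aP_aD_a=p\cdot\mathrm{id}$ in a trivialization of $E$. Here $p$ is a scalar operator whose principal symbol is a nonzero polynomial on each cotangent space. The common kernel of the $D_a$ is central.*
3. *Let $D'$ be any realization over an open subset of $U$. Near each point where its coefficients do not all vanish, its anchor is one of the $\rho_a$.*
4. *Every realization of order at most $l$ with anchor $\rho_a$ factors through $D_a$ by a unique Lie algebroid morphism.*
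5. *If $m=1$, then $A_1$ and $D_1$ are defined over $\mathbb R$, and $D_1$ has a left inverse that is a bundle map.*

In rank one our arguments give back the theorem of [GM] on all of $M$ (Remark 5.2). In higher rank, several anchors, complex scalars, an exceptional set and a central kernel are all unavoidable (Section 6).

**Theorem C.** *Every finite torsion-free Lie conformal algebra over $\mathbb C$ has a faithful representation on a free $\mathbb C[\partial]$-module of finite rank.*

Theorems B and C follow from a weight decomposition, Theorem 4.4, in which the weights are anchors. No classification theorem is used.

Several techniques have antecedents. Lemma 2.2 is a variant of the finiteness lemma of Cheng and Kac [CK]. The trace argument in Proposition 3.2 is modelled on proofs of the involutivity of characteristic varieties [Ga]. Proposition 3.3 uses lattice saturation as in [GL]. Lemma 4.1 adapts an argument of Guillemin [Gu] and Blattner [Bl].

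## 2. The algebraic setting

Let $K\supset\mathbb C$ be an algebraically closed field with commuting $\mathbb C$-linear derivations $\partial_1,\dots,\partial_n$ and elements $x_j$ such that $\partial_ix_j=\delta_{ij}$. Subspaces, dimensions and tensor products are over $K$ unless stated otherwise. A *vector field* is an element of $\bigoplus_i K\partial_i$.

The ring $\mathcal D=K[\partial_1,\dots,\partial_n]$ of differential operators is a Noetherian domain acting faithfully on $K$. Write $\mathcal D_m$ for the operators of order at most $m$, and $Q$ for the skew field of fractions. The order extends to $Q$. For a vector field $X$ and $P\in Q$ we have $\operatorname{ord}[X,P]\le\operatorname{ord}P$.

Let $\mathcal N$ be a finitely generated torsion-free left $\mathcal D$-module, and put $Q\mathcal N=Q\otimes_{\mathcal D}\mathcal N$. Its rank is $r=\dim_QQ\mathcal N$. Clearing denominators embeds $\mathcal N$ in $\mathcal D^r$, which defines an order function on $Q\mathcal N=Q^r$. We use three consequences.

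* The elements of $\mathcal N$ of order at most $m$ form a space of dimension $O(m^n)$.
* A nonzero vector field raises the order, so it preserves no nonzero finite-dimensional subspace of $\mathcal N$.
* The set $\operatorname{Sol}\mathcal N=\operatorname{Hom}_{\mathcal D}(\mathcal N,K)$ separates the elements of $\mathcal N$. So, for any vector space $W$, we may regard elements of $\mathcal N\otimes W$ as functions $\operatorname{Sol}\mathcal N\to W$.

A *differential Lie algebra* is such a $\mathcal D$-module $\mathcal M$ with a complex Lie bracket on $\mathfrak g=\operatorname{Sol}\mathcal M$, such that $(s,t)\mapsto\phi([s,t])$ belongs to $\mathcal M\otimes\mathcal M$ for every $\phi\in\mathcal M$. The main example is $\mathcal M=\mathcal D^r$, with a bidifferential bracket on $\mathfrak g=K^r$.

A *module* will mean a finitely generated torsion-free $\mathcal D$-module $\mathcal N$ with a right action of $\mathfrak g$ by $\mathcal D$-linear maps,
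$$\phi[s,t]=(\phi s)t-(\phi t)s,$$
such that the function $\Delta\phi:s\mapsto\phi s$ belongs to $\mathcal M\otimes\mathcal N$ for every $\phi$. In particular, $F\mathfrak g$ spans a finite-dimensional space whenever $F$ is finite-dimensional. The map $\Delta$ is $\mathcal D$-linear for the Leibniz action on $\mathcal M\otimes\mathcal N$.

The space $\mathcal M$ is itself a module, with $(\phi s)(t)=\phi([s,t])$.

A submodule is *saturated* if the quotient is torsion-free. For a saturated submodule $\mathcal M'\subset\mathcal M$, the annihilator
$$\mathfrak a=\mathcal M'^\perp=\operatorname{Sol}(\mathcal M/\mathcal M')$$
is an ideal of $\mathfrak g$ and a differential Lie algebra. Every $\mathfrak g$-module restricts to an $\mathfrak a$-module. By separation, $\mathcal M'$ consists exactly of the elements vanishing on $\mathfrak a$. Moreover, for $\phi\in\mathcal N$,
$$\phi\mathfrak a=0\iff\Delta\phi\in\mathcal M'\otimes\mathcal N.\tag{1}$$

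An *anchor* is a Lie homomorphism $s\mapsto\rho_s=\sum_i\rho^i(s)\partial_i$ with all $\rho^i\in\mathcal M$. The zero map is allowed. On a module put
$$\nabla^\rho_s\phi=\rho_s\phi-\phi s.$$
Then
$$\nabla^\rho_s(P\phi)=P\nabla^\rho_s\phi+[\rho_s,P]\phi\qquad(P\in Q),\tag{2}$$
$$\Delta\nabla^\rho_s=(\nabla^\rho_s\otimes1+1\otimes\nabla^\rho_s)\Delta.\tag{3}$$
Identity (3) follows from the $\mathcal D$-linearity of $\Delta$ and from $(\phi s)t=\phi[s,t]+(\phi t)s$.

A subspace is *$\rho$-stable* if every $\nabla_s^\rho$ preserves it. Let $\mathcal N^\rho$ be the sum of all finite-dimensional $\rho$-stable subspaces of $\mathcal N$. We say that $\mathcal N$ has *type $\rho$* if $\mathcal N=\mathcal N^\rho$. Module maps respect the subspaces $\mathcal N^\rho$, and types pass to submodules and torsion-free quotients.

**Lemma 2.1.**

(a) *$\mathcal N^\rho$ is a saturated submodule.*

(b) *An extension of two modules of type $\rho$ has type $\rho$.*

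(c) *A nonzero module has at most one type, and the sum $\sum_\rho\mathcal N^\rho$ is direct.*

(d) *We have $\rho^i\in\mathcal M^\rho$. If $\mathcal N$ has type $\rho$, then $\Delta\mathcal N\subset\mathcal M^\rho\otimes\mathcal N$.*

*Proof.* (a) Let $F$ be finite-dimensional and $\rho$-stable. Consider the sums $\sum P_j\phi_j$ with $\phi_j\in F$ and $P_j\in Q$ of order at most $m$. They form a $\rho$-stable space by (2), and their orders are bounded. The intersection of this space with $\mathcal N$ is therefore finite-dimensional and stable. Hence $\mathcal N\cap Q\mathcal N^\rho=\mathcal N^\rho$. Invariance under $\mathfrak g$ follows from $\phi s=\rho_s\phi-\nabla_s^\rho\phi$.

(b) Let $\mathcal N'$ and $\mathcal N/\mathcal N'$ have type $\rho$. Any element of $\mathcal N$ lies in a finite-dimensional $F$ whose image in the quotient is stable. The span $G$ of $\mathcal D_1F$ and $F\mathfrak g$ is finite-dimensional, and $\nabla_s^\rho F\subset F+(G\cap\mathcal N')$. Choose a finite-dimensional stable $F'\subset\mathcal N'$ containing $G\cap\mathcal N'$. Then $F+F'$ is stable.

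(c) Let $F\neq0$ be finite-dimensional and $\rho$-stable, and suppose $X=\sigma_s-\rho_s\ne0$. Take $\phi\in F$ of maximal order. By (2),
$$(\nabla_s^\sigma)^j\phi\in X^j\phi+\mathcal D_{j-1}F.$$
These elements have unbounded order, so $\phi\notin\mathcal N^\sigma$. This proves the first assertion. It follows that every map between modules of different types is zero, and directness follows by induction on the number of summands.

(d) The homomorphism property gives $\nabla^\rho_s\rho^i=\sum_j\partial_j(\rho^i(s))\rho^j$. Thus $\rho^i\in\mathcal M^\rho$.

Let $F\subset\mathcal N$ be finite-dimensional and stable. Let $G\subset\mathcal M$ be the smallest subspace with $\Delta F\subset G\otimes\mathcal N$; it is finite-dimensional. For $\phi\in F$ write $\Delta\phi=\sum g_j\otimes w_j$ with the $w_j$ independent. By (3), $\sum\nabla_s^\rho g_j\otimes w_j\in G\otimes\mathcal N$, so $\nabla_s^\rho g_j\in G$. Such elements $g_j$ span $G$, so $G$ is stable. ∎

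**Lemma 2.2.** *Suppose $\Delta\mathcal N\subset\mathcal M'\otimes\mathcal N$ for a submodule $\mathcal M'\subset\mathcal M$. Let $\pi:\mathcal M'\to\mathcal C$ be a module map, with $\mathcal C$ of type $\rho$. Then the kernel $\mathcal K$ of $(\pi\otimes1)\Delta$ is a saturated submodule, and $\mathcal N/\mathcal K$ has type $\rho$.*

*Proof.* The kernel is a submodule by (3). Embed $\mathcal C$ in $\mathcal D^p$, with basis $e_i$, and choose a $K$-basis $(w_j)$ of $\mathcal N$. We have
$$\partial^\alpha(e_i\otimes w_j)\equiv\partial^\alpha e_i\otimes w_j \pmod{\mathcal D_{|\alpha|-1}^p\otimes\mathcal N}.$$
So $\mathcal D^p\otimes\mathcal N$ is $\mathcal D$-free on the elements $e_i\otimes w_j$, and
$$\mathcal D_m^p\otimes\mathcal N=\bigoplus_{i,j}\mathcal D_m(e_i\otimes w_j).$$

The image $I\cong\mathcal N/\mathcal K$ is therefore torsion-free. Being finitely generated, it lies in finitely many of the free summands. Hence $I\cap(F\otimes\mathcal N)$ is finite-dimensional for every finite-dimensional $F\subset\mathcal C$. If $F$ is $\rho$-stable, so is the corresponding subspace of $\mathcal N/\mathcal K$, by (3). These subspaces exhaust $\mathcal N/\mathcal K$. ∎

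Call a module *triangular* if it has a finite filtration by saturated submodules in which every quotient has a type.

**Corollary 2.3.** *If $\Delta\mathcal N\subset\mathcal M'\otimes\mathcal N$ and $\mathcal M'$ is triangular, then $\mathcal N$ is triangular.*

*Proof.* Induct on the length of the filtration of $\mathcal M'$. If $\mathcal M'=0$, the action is zero and $\mathcal N$ has type $0$. Otherwise apply Lemma 2.2 to the top quotient $\mathcal M'\to\mathcal M'/\mathcal M''$. The kernel satisfies $\Delta\mathcal K\subset\mathcal M''\otimes\mathcal K$, so it is triangular by induction. ∎

## 3. Slopes and symbols

Fix a module $\mathcal N$ of rank $r\ge1$. Put $V=Q\mathcal N$ and $q=r!$.

A *norm* is a function $\nu:V\to\mathbb R\cup\{-\infty\}$ such that $\nu-\operatorname{ord}$ is bounded on $V\setminus\{0\}$ and
$$\nu(Pv)=\operatorname{ord}P+\nu(v),\qquad\nu(v+w)\le\max(\nu(v),\nu(w)).$$
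The boundedness condition does not depend on the $Q$-basis used to define the order.

For $e\ge0$, a norm is *$e$-admissible* if $\nu(vs)\le\nu(v)+e$ for all $v\in V$ and $s\in\mathfrak g$. Every norm is $e$-admissible for some $e$, because $\phi\mathfrak g$ has bounded order for each $\phi\in\mathcal N$.

**Lemma 3.1.** *There is a least $d\ge0$ for which a $d$-admissible norm exists. It lies in $\frac1q\mathbb Z$. The norm can be taken of the form*
$$\nu\Big(\sum P_iv_i\Big)=\max_i(\operatorname{ord}P_i+c_i),\tag{4}$$
*where $v_1,\dots,v_r\in\mathcal N$ is a $Q$-basis and $c_i\in\frac1q\mathbb Z$.*

*Proof.* First, every norm has the form (4) with real $c_i$. Nonzero vectors whose norms are distinct modulo $\mathbb Z$ are $Q$-independent, so the finite values of $\nu$ lie in finitely many cosets of $\mathbb Z$. For a hyperplane $W$ and $v\notin W$, the norm is bounded below on $v+W$. It therefore attains its minimum there, at some $v_r$. Then $\nu(v_r+w)=\max(\nu(v_r),\nu(w))$ for $w\in W$, and we induct on the dimension. After rescaling, the $v_i$ lie in $\mathcal N$.

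Suppose $\nu$ is $e$-admissible. Write $v_is=\sum_jA_{ij}(s)v_j$ and $m_{ij}=\max_s\operatorname{ord}A_{ij}(s)$. Admissibility means $m_{ij}\le e+c_i-c_j$.

Regard the finite $m_{ij}$ as weights of directed edges. Every cycle has mean weight at most $e$. Let $e_0$ be the maximum of $0$ and the mean weights of simple cycles, so $e_0\in\frac1q\mathbb Z$ and $e_0\le e$. Let $c'_i$ be the maximum of $\sum(m_{jk}-e_0)$ over all paths starting at $i$, including the empty path. Then $c'_i\in\frac1q\mathbb Z$ and $m_{ij}\le e_0+c'_i-c'_j$. So the $c_i'$ define an $e_0$-admissible norm. Since $\frac1q\mathbb Z_{\ge0}$ is well ordered, the lemma follows. ∎

We call $d=d(\mathfrak g,\mathcal N)$ the *slope*.

Let $\Omega$ be an algebraic closure of $K(\xi_1,\dots,\xi_n)$. The derivations $\partial_i$ (with $\partial_i\xi_j=0$) and $\partial_{\xi_i}$ extend uniquely to commuting derivations of $\Omega$. Put
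$$\{f,g\}=\sum_i(\partial_{\xi_i}f\,\partial_ig-\partial_if\,\partial_{\xi_i}g).$$

**Proposition 3.2.** *The slope is at most $1$. If $d>0$, there is a finite set $H\subset\mathcal M\otimes\Omega$ with the following properties.*

(a) *If all $h\in H$ vanish on an ideal $\mathfrak a=\mathcal M'^\perp$, then $d(\mathfrak a,\mathcal N)<d$. In particular, some $h\in H$ is nonzero.*

(b) *If $d<1$, every $h\in H$ vanishes on $[\mathfrak g,\mathfrak g]$.*

(c) *If $d=1$, every $h\in H$ has the form $h_s=\sum_i\rho^i(s)\xi_i$ for an anchor $\rho$.*

*Proof.* Assume $d>0$, and take the norm of Lemma 3.1.

*Step 1: symbols.* Give $\Omega((\hbar^{1/q}))$ the usual associative product of symbols,
$$f\star g=\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha f\;\partial^\alpha g .$$
The element $\hbar^{1/q}$ is central, and nonzero series are invertible. So the homomorphism $\iota:\sum f_\alpha\partial^\alpha\mapsto\sum f_\alpha(\xi/\hbar)^\alpha$ extends to $Q$. The leading term of $\iota(P)$ is $\hbar^{-\operatorname{ord}P}$ times a rational function of $\xi$, homogeneous of degree $\operatorname{ord}P$.

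Define matrices over $\Omega[[\hbar^{1/q}]]$ by
$$(B_s)_{ij}=\hbar^{d+c_i-c_j}\,\iota(A_{ij}(s)).$$
Since $A([s,t])=[A(s),A(t)]$, we have
$$[B_s,B_t]_\star=\hbar^dB_{[s,t]}.\tag{5}$$

Let $b_s$ be the constant term of $B_s$. Each $A_{ij}(s)$ is a finite sum $\sum_k\phi_k(s)P_k$ with $\phi_k\in\mathcal M$ and $P_k\in Q$. Hence the entries of $b$ belong to $\mathcal M\otimes\Omega$. By (5), the $b_s$ commute. Let $H$ be the set of their joint eigenvalues $h:\mathfrak g\to\Omega$. Simultaneous triangularization shows that $H\subset\mathcal M\otimes\Omega$.

The entry $(b_s)_{ij}$ is zero or homogeneous of degree $d+c_i-c_j$. So $\det(z-b_s)$ is an eigenvector of the derivation $\sum\xi_i\partial_{\xi_i}+d\cdot z\partial_z$ of $\Omega[z]$. Each factor $z-h_s$ therefore divides its image under this derivation, which gives
$$\sum_i\xi_i\partial_{\xi_i}h_s=d\cdot h_s.\tag{6}$$

*Step 2: proof of (a).* If all $h$ vanish on $\mathfrak a$, any product of $r$ matrices $b_s$ with $s\in\mathfrak a$ is zero. Thus
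$$\nu(vs_1\cdots s_r)\le\nu(v)+re\quad(s_i\in\mathfrak a),\qquad e=d-\tfrac1{qr}\ge0.$$
It follows that
$$\nu'(v)=\sup\{\nu(vs_1\cdots s_j)-je:\ 0\le j<r,\ s_i\in\mathfrak a\}$$
is an $e$-admissible norm for $\mathfrak a$.

*Step 3: a trace identity.* Conjugate all $B_s$, with respect to $\star$, by one matrix in $GL_r(\Omega)$ so that the $b_s$ become block diagonal. We take one block for each $h\in H$, upper triangular with all diagonal entries $h_s$.

Choose $u\in\mathfrak g$ for which the values $h_u$ are distinct. Then $[b_u,\cdot]$ is invertible on off-diagonal blocks. Successive conjugations by matrices $1+\hbar^{j/q}Z_j$, $j\geq1$, therefore make $B_u$ block diagonal. Apply these conjugations to all $B_s$. They preserve (5) and the $b_s$.

By (5), $[B_u,B_s]_\star=O(\hbar^d)$. Taking the lowest coefficient of the off-diagonal part of $B_s$, we see that this part is $O(\hbar^d)$. The diagonal blocks consequently satisfy
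$$[B_s^h,B_t^h]_\star=\hbar^dB^h_{[s,t]}+O(\hbar^{2d}).$$
Take traces and divide by the size of the block. The terms with $\alpha=0$ in the product $\star$ cancel in the trace, to all orders in $\hbar$. Since the constant terms are triangular, we get
$$\hbar\{h_s,h_t\}+O(\hbar^{1+1/q})=\hbar^dh_{[s,t]}+O(\hbar^{d+1/q}).$$
For $d<1$ this proves (b). For $d\ge1$ it gives
$$\{h_s,h_t\}=\varepsilon h_{[s,t]},\tag{7}$$
where $\varepsilon=1$ if $d=1$ and $\varepsilon=0$ if $d>1$.

*Step 4: linearity in $\xi$.* Let $d\ge1$ and $0\ne h\in H$. Write $h=\sum_j\phi_j\otimes w_j$, with both families independent over $K$, and let $F$ be the span of the $\phi_j$. Fix $s$, and put $\lambda_i=\partial_{\xi_i}h_s$ and $T\phi=\varepsilon\,\phi s$. As an identity in $t$, (7) gives
$$\sum_jT\phi_j\otimes w_j\equiv\sum_{i,j}\partial_i\phi_j\otimes\lambda_iw_j\pmod{F\otimes\Omega}.\tag{8}$$
In particular $TF\subset\mathcal D_1F$.

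Let $G=\bigoplus_{m\ge0}\mathcal D_mF/\mathcal D_{m-1}F$. This is a finitely generated module over $\operatorname{gr}\mathcal D=K[\mu_1,\dots,\mu_n]$, and $T$ induces an endomorphism $\tau$ of $G$ of degree one. By Cayley–Hamilton, $\chi(\mu,\tau)=0$ for some $\chi\in K[\mu][z]$ monic in $z$. By (8), $\tau h=(\sum\lambda_i\mu_i)h$ in $G\otimes\Omega$. Hence
$$\chi\Big(\mu,\sum\lambda_i\mu_i\Big)h=0.$$

The element $h$ is not $\Omega[\mu]$-torsion. To see this, embed $\mathcal M$ in $\mathcal D^p$ and let $l$ be the maximal order in $F$. Taking the symbol of order $l+m$ in degree $m$ defines a $K[\mu]$-linear map $G\to K[\mu]^p$ that is nonzero on $F$. It sends $h$ to a nonzero element of $\Omega[\mu]^p$.

Therefore $\chi(\mu,\sum\lambda_i\mu_i)=0$. Specializing $\mu$ to the $i$th unit vector shows that $\lambda_i$ is algebraic over $K$. Thus $\lambda_i\in K$.

Now (6) reads $d\cdot h_s=\sum\lambda_i\xi_i$. Differentiating in $\xi_i$ gives $(d-1)\lambda_i=0$. Since $h_s\ne0$ for some $s$, we conclude that $d=1$. The functions $\rho^i(s)=\partial_{\xi_i}h_s$ belong to $\mathcal M\otimes\Omega$ and take values in $K$, so they belong to $\mathcal M$. Finally, (7) says that $\rho$ is an anchor. ∎

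**Proposition 3.3.** *Let $\mathcal N=\mathcal D^r$, and let $\mathfrak g$ act by matrices of order at most $k$, where $k\ge1$. Then a product of $N$ of these matrices has order at most $N+(r-1)(k-1)$.*

*Proof.* The ring $\mathcal O=\{P\in Q:\operatorname{ord}P\le0\}$ is a noncommutative discrete valuation ring, with maximal ideal $\mathfrak m=\partial_1^{-1}\mathcal O=\mathcal O\partial_1^{-1}$. Put
$$T_sv=\partial_1^{-1}vs,\qquad\Lambda_0=\mathcal O^r,\qquad\Lambda_{j+1}=\Lambda_j+\sum_sT_s\Lambda_j,\qquad\Lambda=\bigcup_j\Lambda_j.$$
By Proposition 3.2 there is a norm that no $T_s$ increases. So $\Lambda$ has bounded order, and is a free $\mathcal O$-module of rank $r$.

The $T_s$ preserve $\Lambda$ and $\mathfrak m\Lambda$. The images of the $\Lambda_j$ in $\Lambda/\mathfrak m\Lambda$ therefore obey the same recursion, and they exhaust this $r$-dimensional space over $\mathcal O/\mathfrak m$. Hence the first image is nonzero, and the images increase strictly until they fill the space. By Nakayama's lemma, $\Lambda=\Lambda_{r-1}$.

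Each $T_s$ raises the order by at most $k-1$, so elements of $\Lambda$ have order at most $(r-1)(k-1)$. It remains to note that $\partial_1^{-N}vs_1\cdots s_N\in\Lambda$ for every standard basis vector $v$. ∎

## 4. The weight decomposition

**Lemma 4.1.** *Let $\mathcal M'\subset\mathcal M$ be a saturated submodule, $\mathcal C=\mathcal M/\mathcal M'$ and $\mathfrak a=\mathcal M'^\perp$. Let $S\subset\mathcal C$ be a minimal nonzero finite-dimensional $\mathfrak a$-invariant subspace, and suppose $S\mathfrak a\ne0$. Then $S$ is $\rho$-stable for an anchor $\rho$ of $\mathfrak g$.*

*Proof.* Pair $\mathcal C$ with the $K$-Lie algebra $\mathfrak l=K\otimes_{\mathbb C}\mathfrak a$ by $\langle\phi,f\otimes a\rangle=f\phi(a)$. The pairing separates the elements of $\mathcal C$. So $J=S^\perp$ is an ideal of $\mathfrak l$ with $J^\perp=S$.

Let $\pi:\mathfrak l\to\mathfrak s=\mathfrak l/J$ be the projection. The coadjoint module of $\mathfrak s$ is $S$, which is irreducible and nontrivial. Thus $\mathfrak s$ is a finite-dimensional nonabelian simple Lie algebra.

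Fix $s\in\mathfrak g$. Define commuting operators on $\mathcal C$, and commuting derivations of the Lie ring $\mathfrak l$, by
$$X_0\phi=\phi s,\quad X_i=\partial_i;\qquad\delta_0=1\otimes\operatorname{ad}_s,\quad\delta_i=-\partial_i\otimes1\qquad(1\le i\le n).$$
For $0\le i\le n$ they satisfy
$$\langle X_i\phi,\ell\rangle=\langle\phi,\delta_i\ell\rangle\quad\text{whenever }\langle\phi,\ell\rangle=0.\tag{9}$$
The maps $\beta_i=\pi\delta_i|_J:J\to\mathfrak s$ are $K$-linear and $\mathfrak l$-equivariant.

*Claim: $\beta_0,\dots,\beta_n$ are linearly dependent.*

Suppose they are independent. By Schur's lemma, $(\beta_0,\dots,\beta_n):J\to\mathfrak s^{n+1}$ is then onto.

Put $J^0=\mathfrak l$, $J^1=J$ and $J^{N+1}=[J,J^N]$ for $N\geq1$. Then $\delta_iJ^{N+1}\subset J^N$. Fix $0\ne\phi\in S$. Induction on $|\alpha|$ using (9) gives
$$\langle X^\alpha\phi,\ell\rangle=\langle\phi,\delta^\alpha\ell\rangle\qquad(\ell\in J^N,\ |\alpha|\le N),$$
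and both sides vanish if $|\alpha|<N$.

Since $\mathfrak s$ is perfect, for every $N\ge1$ there is $y=[y_1,[y_2,\dots,y_N]]\in\mathfrak s$ with $\langle\phi,y\rangle\ne0$. Let $\gamma=(\gamma_0,\dots,\gamma_n)$ have $|\gamma|=N$, and choose a sequence $i_1,\dots,i_N$ in which $i$ occurs $\gamma_i$ times. Choose $\ell_j\in J$ with $\beta_{i_j}\ell_j=y_j$ and $\beta_i\ell_j=0$ for $i\ne i_j$. Put $\ell_\gamma=[\ell_1,[\ell_2,\dots,\ell_N]]$.

In the Leibniz expansion of $\delta^\alpha\ell_\gamma$, every term with an undifferentiated factor lies in $J$. So, for $|\alpha|\le N$,
$$\langle X^\alpha\phi,\ell_\gamma\rangle=\begin{cases}\gamma!\,\langle\phi,y\rangle&\text{if }\alpha=\gamma,\\0&\text{otherwise.}\end{cases}$$
Hence all the $X^\alpha\phi$ are linearly independent. There are $\binom{N+n+1}{n+1}$ of them with $|\alpha|\le N$. But these have order $O(N)$, so they lie in a space of dimension $O(N^n)$. This contradiction proves the claim.

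Take a nontrivial relation $\sum f_i\beta_i=0$. By (9), $\sum f_iX_i$ maps $S$ into $J^\perp=S$. A nonzero vector field cannot preserve $S$. So $f_0\ne0$, and there is a unique vector field $\rho_s$ such that $\phi\mapsto\rho_s\phi-\phi s$ preserves $S$. Taking commutators and using uniqueness gives $\rho_{[s,t]}=[\rho_s,\rho_t]$.

Finally, take $\phi\in S$ of maximal order. The $K$-linear map $X\mapsto X\phi\bmod S$ is injective on vector fields, and it sends $\rho_s$ to $\phi s\bmod S$. Applying a linear left inverse to the second factor of $\Delta\phi$ shows that $\rho^i\in\mathcal M$. ∎

**Proposition 4.2.** *Every module is triangular.*

*Proof.* By Corollary 2.3 it suffices to treat $\mathcal M$. Let $\mathcal M'$ be a saturated triangular submodule of maximal rank, and suppose $\mathcal C=\mathcal M/\mathcal M'\ne0$. We show that $\mathcal C^\rho\ne0$ for some $\rho$. The preimage of $\mathcal C^\rho$ then contradicts maximality.

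Put $\mathfrak a=\mathcal M'^\perp$. The submodule $\{\phi\in\mathcal C:\phi\mathfrak a=0\}$ is triangular, by (1) and Corollary 2.3. If it is nonzero, we are done. Assume it is zero, and put $d=d(\mathfrak a,\mathcal C)\le1$.

*Case $d=1$.* Then $d(\mathfrak g,\mathcal C)=1$ also. By Proposition 3.2(a),(c), some anchor $\rho$ of $\mathfrak g$ does not vanish on $\mathfrak a$. So some $\rho^i\in\mathcal M^\rho$ has nonzero image in $\mathcal C$, and $\mathcal C^\rho\neq0$.

*Case $0<d<1$.* Apply Proposition 3.2(a),(b) to $\mathfrak a$. It gives a nonzero element of $\mathcal C\otimes\Omega$ vanishing on $[\mathfrak a,\mathfrak a]$. Taking a coefficient gives $0\ne\phi\in\mathcal C$ with $\phi\mathfrak a=0$. This was excluded.

*Case $d=0$.* For a norm that is $0$-admissible for $\mathfrak a$, the spaces $\{\phi\in\mathcal C:\nu(\phi)\le m\}$ are finite-dimensional and $\mathfrak a$-invariant. Choose a minimal nonzero invariant subspace $S$ of one of them. Then $S\mathfrak a\neq0$, and Lemma 4.1 gives $S\subset\mathcal C^\rho$. ∎

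**Lemma 4.3.** *Let $0\to\mathcal N'\to\mathcal N\to\mathcal N''\to0$ be exact, where $\mathcal N'$ has type $\sigma$ and $\mathcal N''$ has type $\rho\ne\sigma$. Then $\mathcal N/(\mathcal N'\oplus\mathcal N^\rho)$ is a torsion $\mathcal D$-module.*

*Proof.* We first show that, for an ideal $\mathfrak a$,
$$\mathcal N'\mathfrak a=0\quad\Longrightarrow\quad\mathcal N\mathfrak a\subset\mathcal N^\rho.\tag{10}$$
Let $F\subset\mathcal N$ be the preimage of a finite-dimensional $\rho$-stable subspace of $\mathcal N''$. The span of $F\mathfrak a$ is finite-dimensional. It is $\rho$-stable because
$$\nabla_s^\rho(\phi a)=(\nabla_s^\rho\phi)a+\phi[s,a].$$
This proves (10).

Let $\mathcal P$ be $\mathcal N/(\mathcal N'\oplus\mathcal N^\rho)$ modulo its torsion. It has type $\rho$, and we must show that $\mathcal P=0$.

*Suppose $\rho\ne0$.* The ideal $\mathfrak a=(\mathcal M^\sigma)^\perp$ kills $\mathcal N'$, by Lemma 2.1(d). By (10) it kills $\mathcal P$. By Lemma 2.1(c),(d), some $\rho^i$ is not in $\mathcal M^\sigma$, so $\rho_a\ne0$ for some $a\in\mathfrak a$. On $\mathcal P$, the operator $\nabla_a^\rho$ is the nonzero vector field $\rho_a$, which preserves no nonzero finite-dimensional subspace. Hence $\mathcal P=0$.

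*Suppose $\rho=0$.* Let $\mathcal S$ be the saturation of $\mathcal M^\sigma\oplus\mathcal M^0$, and put $\mathfrak a=\mathcal S^\perp$. This ideal kills both $\mathcal N'$ and $\mathcal N''$. By (10), $\mathcal N\mathfrak a\subset\mathcal N'\cap\mathcal N^0=0$. Thus $\Delta\mathcal N\subset\mathcal S\otimes\mathcal N$.

The module $\mathcal S/\mathcal M^0$ contains $\mathcal M^\sigma$ with full rank, so it has type $\sigma$ by Lemma 2.1(a). Put
$$\mathcal K=\{\phi\in\mathcal N:\Delta\phi\in\mathcal M^0\otimes\mathcal N\}.$$
By Lemma 2.2, $\mathcal N/\mathcal K$ has type $\sigma$.

If $\phi\in\mathcal K\cap\mathcal N'$, then $\Delta\phi\in(\mathcal M^0\cap\mathcal M^\sigma)\otimes\mathcal N=0$. So $\phi\in\mathcal N'\cap\mathcal N^0=0$. Thus $\mathcal K$ embeds in $\mathcal N''$, and $\mathcal K\subset\mathcal N^0$. It follows that $\mathcal P$ is a quotient of $\mathcal N/\mathcal K$. It has both types $0$ and $\sigma$, so it is zero. ∎

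**Theorem 4.4.** *For every module $\mathcal N$ over a differential Lie algebra,*
$$Q\mathcal N=\bigoplus_\rho Q\mathcal N^\rho.$$
*In particular, at most $\operatorname{rank}\mathcal N$ anchors have $\mathcal N^\rho\ne0$. If only one does, then $\mathcal N=\mathcal N^\rho$.*

*Proof.* Take a filtration as in Proposition 4.2. In the situation of Lemma 4.3, $\mathcal N^\rho$ has the rank of $\mathcal N''$. Also $\mathcal N/\mathcal N^\rho$ contains $\mathcal N'$ with full rank, so it has type $\sigma$. Thus two adjacent quotients of different types can be interchanged, keeping their ranks.

For a given $\rho$, move all quotients of type $\rho$ to the bottom. By Lemma 2.1(b), the rank of $\mathcal N^\rho$ is at least their total rank. Sum over $\rho$ and use Lemma 2.1(c). The last assertion follows from Lemma 2.1(a). ∎

**The spaces $F^\rho_l$.** Suppose $\mathcal M=\mathcal D^r$. Let $F_l^\rho$ be the largest $\rho$-stable subspace of $\mathcal D_l^r$. It is the eventual value of the descending chain
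$$F_{(0)}=\mathcal D_l^r,\qquad F_{(j+1)}=\ker\big(F_{(j)}\to\mathcal M\otimes(\mathcal M/F_{(j)})\big).\tag{11}$$
Here the map sends $\phi$ to the function $s\mapsto\nabla^\rho_s\phi \bmod F_{(j)}$, and it is $K$-linear by (2). The $F_l^\rho$ exhaust $\mathcal M^\rho$. Since $\mathcal D$ is Noetherian, for large $l$ the space $F_l^\rho$ generates $\mathcal M^\rho$ and contains all the $\rho^i$.

## 5. Proofs of Theorems A and B

### A field of smooth functions

Let $W$ be a nonempty coordinate domain on which the bundles are trivial and the operators have finite order. Choose a maximal filter $\mathcal F$ of nonempty open subsets of $W$. By maximality, an open set that meets every member is a member. In particular, dense open subsets of members are members. Put
$$K=\varinjlim_{U\in\mathcal F}C^\infty(U,\mathbb C).$$

This ring is a field. Indeed, either $\{f\ne0\}$ is a member, and $f$ is invertible, or it is disjoint from a member, and $f=0$ in $K$.

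It is also algebraically closed. An irreducible monic polynomial has nonzero discriminant, so its roots are simple at every point of some member $U$. Smooth roots then exist locally on $U$. A maximal disjoint family of open sets carrying smooth roots has dense union in $U$, and so gives a root in $K$.

Thus $K$ satisfies the assumptions of Section 2. The bracket makes $\mathfrak g=K^{\operatorname{rank}E}$ a differential Lie algebra, with $\mathcal M$ the scalar-valued differential operators on $E$. For a representation $R$, the scalar-valued differential operators on the representation bundle form a module, with $\phi s=\phi\circ R_s$.

Any finite collection of identities between multidifferential operators over $K$ holds on some member of $\mathcal F$. Likewise, finitely many matrices over $K$ have constant rank on some member.

### Proof of Theorem A

Suppose that a coefficient of $R_{s_1}\cdots R_{s_N}$ of order above the bound is nonzero at some point. Choose $W$ on which it vanishes nowhere. Then it is nonzero in $K$, contrary to Proposition 3.3. ∎

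### From stable subbundles to Lie algebroids

We identify sections of $(J^lE_{\mathbb C})^*$ with scalar-valued operators of order at most $l$. For a bracket-preserving differential operator $\rho:\Gamma(E_{\mathbb C})\to\Gamma(T_{\mathbb C}M)$, put $\nabla^\rho_s\phi=\rho_s\circ\phi-\phi\circ\operatorname{ad}_s$, as before.

**Lemma 5.1.**

(a) *Let $F\subset(J^lE_{\mathbb C})^*$ be a subbundle whose sheaf of sections is $\rho$-stable and contains the components of $\rho$. Then $A=F^*$ has a unique Lie algebroid structure for which the operator $D$ induced by $j^l$ is a realization with anchor $\rho$.*

(b) *If $D'$ is a realization in $A'$ with anchor $\rho$, then $\{\alpha\circ D':\alpha\in\Gamma(A'^*)\}$ is $\rho$-stable.*

*Proof.* (a) The sections $Ds$ span every fibre. This gives uniqueness, so we may work locally. Take a frame $\phi^b$ of $F$ and the dual frame $e_b$. Write $\rho_s=\sum_b\phi^b(s)Y_b$ with vector fields $Y_b$. The bidifferential operator
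$$C^c(s,t)=\phi^c([s,t])-\rho_s(\phi^c(t))+\rho_t(\phi^c(s))$$
is skew-symmetric. As a function of $t$ it equals
$$-\nabla_s^\rho\phi^c+\sum_bY_b(\phi^c(s))\,\phi^b,$$
which is a section of $F$. Hence $C^c(s,t)=\sum_{a,b} C^c_{ab}\phi^a(s)\phi^b(t)$ with smooth coefficients.

Give $e_b$ the anchor $Y_b$, set $[e_a,e_b]=\sum_c C_{ab}^ce_c$, and extend by the Leibniz rule. Then $[Ds,Dt]=D[s,t]$. The failure of the anchor to preserve brackets is a tensor. It vanishes on the sections $Ds$, so it is zero. The Jacobiator is then also a tensor, and it vanishes for the same reason.

(b) We have $\nabla^\rho_s(\alpha\circ D')=(L_{D's}\alpha)\circ D'$, where $L$ is the Lie derivative of $A'$. ∎

### Proof of Theorem B

It suffices to find a suitable nonempty open $U$ inside each $W$. Form $K$ as above, so that $\mathcal M=\mathcal D^r$. Let $\rho_1,\dots,\rho_m$ be the anchors with $\mathcal M^{\rho_a}\ne0$. By Theorem 4.4, $1\le m\le r$. Choose $l$ so that each $F_a=F_l^{\rho_a}$ generates $\mathcal M^{\rho_a}$ and contains the components of $\rho_a$.

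On some $U\in\mathcal F$, the $\rho_a$ are smooth, bracket-preserving and pairwise distinct at every point. We may also assume that the maps in (11) are bundle maps of constant rank there. The $F_a$ are then stable subbundles. Lemma 5.1(a) gives $A_a=F_a^*$ and $D_a$, which proves property 1.

*Property 2.* By Theorem 4.4, each coordinate functional has a nonzero left multiple in $\sum_a\mathcal DF_a$. Taking a common left multiple gives $p\cdot\mathrm{id}=\sum P_aD_a$ with $0\ne p\in\mathcal D$. Shrink $U$ so that this identity holds and a top-order coefficient of $p$ vanishes nowhere.

If $D_at=0$ for all $a$, then $D_a[t,s]=0$ for all $a$ and $s$. So $p\circ\operatorname{ad}_t=0$. Comparing principal symbols gives $\operatorname{ad}_t=0$.

*Property 3.* Let $\rho'$ be the anchor of $D'$. Let $W'\subset U$ be any small nonempty open set on which $D'$ vanishes nowhere, and form the field of a maximal filter in $W'$. Over this field, property 2 shows that $\sum_a\mathcal M^{\rho_a}$ still has rank $r$. Lemma 5.1(b) gives $\mathcal M^{\rho'}\ne0$. By Lemma 2.1(c), $\rho'$ equals some $\rho_a$ on a nonempty open subset of $W'$.

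By continuity, $\rho'$ agrees with some $\rho_a$ at every point where $D'$ is nonzero. The index $a$ is locally constant because the $\rho_a$ are pointwise distinct.

*Property 4.* By Lemma 5.1(b) and induction along (11), the components of such a realization $D'$ are sections of $F_a$. So $D'=\Phi D_a$ for a unique bundle map $\Phi$. It preserves anchors and brackets on the spanning sections $D_as$, so it is a Lie algebroid morphism.

*Property 5.* If $m=1$, then $\mathcal M=\mathcal M^{\rho_1}$. We may therefore choose $l$ from the start so that $F_1$ contains the coordinate functionals. The inclusion $E_{\mathbb C}^*\subset F_1$ dualizes to a left inverse of $D_1$. Complex conjugation permutes the $\rho_a$, so it fixes $\rho_1$ and preserves $F_1$. The construction is thus defined over $\mathbb R$. ∎

**Remark 5.2.** Let $r=1$. By Theorem A, $\operatorname{ad}_s$ has order at most one everywhere. Its symbol is a vector field $\rho_s$. The map $\rho$ preserves brackets, and it has order at most one by skew-symmetry. By (2), $(J^1E)^*$ is $\rho$-stable. Lemma 5.1(a) then gives the Grabowski–Marmo algebroid on all of $M$.

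## 6. The qualifications in Theorem B are necessary

**Example 6.1 (several anchors, complex anchors, an exceptional point).** The ring $C^\infty(\mathbb R)[y]/(y^2-x)$ is the space of sections of a bundle of rank two. Extend $\theta=x\partial_x$ to it by $\theta y=y/2$, and put $[u,v]=u\theta v-v\theta u$.

For $x\ne0$ the maps
$$\rho_\pm(f+gy)=x(f\pm g\sqrt x)\,\partial_x$$
are realizations in $T_{\mathbb C}\mathbb R$. By property 3 and the bound $m\le2$, they are exactly the anchors of Theorem B. For $x<0$ neither is real, so there is no nonzero realization in a real Lie algebroid there.

If the conclusion of Theorem B held near $0$, we would have $\rho_1(y)=c(x)\partial_x$ with $c$ smooth and $c^2=x^3$. This is impossible.

**Example 6.2 (a kernel).** On triples $s=(X,\omega,g)$ of functions on $\mathbb R$, put $u(s)=g'+\omega$ and
$$[s,t]=\big(X(s)X(t)'-X(t)X(s)',\ 0,\ X(s)u(t)-X(t)u(s)\big).$$
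The Jacobi identity is clear in the first two components. In the third, for three sections with first components $X,Y,Z$, the terms containing the value $z$ of $u$ on the last section add up to
$$(XY'-YX')z-X(Yz)'+Y(Xz)'=0.$$
The other terms vanish by cyclic symmetry.

Let $\rho_s=X(s)\partial$. The span of the functionals $X,\partial X,u$ is $\rho$-stable, and $\omega\mathfrak g=0$. The submodules $\mathcal DX+\mathcal Du$ and $\mathcal D\omega$ are saturated, of total rank three. So they equal $\mathcal M^\rho$ and $\mathcal M^0$, and no other anchor occurs. This holds for every filter.

Both submodules vanish on the section $(0,0,1)$. By Lemma 5.1(b), every realization kills this section. In particular, no jet bundle $J^lE$ is a Lie algebroid for which $j^l$ preserves brackets.

## 7. Proof of Theorem C

Let $L$ be a finite torsion-free Lie conformal algebra, with $[a_\lambda b]=\sum_j\frac{\lambda^j}{j!}a_{(j)}b$. It is free over $\mathbb C[\partial]$, say of rank $r$. Let $K$ be the algebraic closure of $\mathbb C(x)$. Form the usual Lie algebra
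$$L_K=(K\otimes_{\mathbb C}L)/\langle f\otimes\partial a+f'\otimes a\rangle,\qquad[f\otimes a,g\otimes b]=\sum_j\frac{f^{(j)}g}{j!}\otimes a_{(j)}b.$$
A basis of $L$ identifies $\mathfrak g=L_K$ with $K^r$, and the bracket has constant coefficients. Let $\mathcal M=\mathcal D^r$.

Under this construction, $\mathbb C[\partial]$-linear maps between finite free modules correspond bijectively to differential operators with constant coefficients. If such an operator preserves brackets, the corresponding map is a conformal homomorphism. Indeed, if $\sum_jf^{(j)}g\otimes c_j=0$ for all $f,g$, then taking $f=1,x,x^2,\dots$ in turn gives $c_j=0$ for all $j$.

*A homomorphism to a current algebra.* Choose $l$ so that $F=F_l^0$ generates $\mathcal M^0$. For $\rho=0$, the maps in (11) are induced by $-\Delta$. They are defined over $\mathbb C$, because the bracket has constant coefficients. So $F=K\otimes_{\mathbb C}F_{\mathbb C}$ for a finite-dimensional space $F_{\mathbb C}$ of operators with constant coefficients.

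Stability and skew-symmetry give $\Delta F_{\mathbb C}\subset F_{\mathbb C}\otimes_{\mathbb C}F_{\mathbb C}$. Dualizing defines a bracket on $\mathfrak f=F_{\mathbb C}^*$, and the evaluation map $\mathfrak g\to K\otimes_{\mathbb C}\mathfrak f$ preserves brackets. Its image spans the target over $K$, so $\mathfrak f$ satisfies the Jacobi identity. Since evaluation has constant coefficients, it gives a conformal homomorphism
$$\psi:L\to\operatorname{Cur}\mathfrak f=\mathbb C[\partial]\otimes_{\mathbb C}\mathfrak f.$$

*Injectivity on the centre.* Let $z\in L$ be central, with $\psi(z)=0$. Define
$$\zeta:\mathcal M\to\mathcal D,\qquad\zeta(\phi)(f)=\phi(f\otimes z).$$
Give $\mathcal D$ the zero action of $\mathfrak g$, so that it has type $0$. Since every $f\otimes z$ is central, $\zeta$ is a module map. By Lemma 2.1(c), it kills $\mathcal M^\rho$ for every $\rho\ne0$. It kills $\mathcal M^0=\mathcal DF$ because $\psi(z)=0$. By Theorem 4.4, its image is a torsion submodule of $\mathcal D$, so $\zeta=0$. Thus $f\otimes z=0$ for all $f$, and $z=0$.

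*Conclusion.* By the classical Ado theorem, $\mathfrak f$ has a faithful finite-dimensional module $V$. Then $\mathbb C[\partial]\otimes_{\mathbb C}V$ is a faithful $\operatorname{Cur}\mathfrak f$-module. Let $L$ act on
$$L\oplus(\mathbb C[\partial]\otimes_{\mathbb C}V)$$
by the adjoint action on the first summand and through $\psi$ on the second. The kernel of this action is the intersection of the centre with $\ker\psi$, which is zero. ∎
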